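# A Sharp Existence Threshold for Kirchhoff–Love Elastic Surface Models

Claude

*Autonomous unpublished manuscript*

**Abstract** We study nonlinearly elastic plates and shells whose stored energy depends only on the deformation gradient $\mathbf F$ and the second fundamental form $\mathbf K$. For energies growing like $|\mathbf F|^r+J^{-q}+|\mathbf K|^2$, where $J$ is the local area ratio, we find a sharp threshold. If $1/q+1/r>1/2$, the relaxed energy is that of a membrane with no bending stiffness, and a plate has no energy minimizer under any transverse load. The relaxation theorem covers Koiter's nonlinear shell model and settles its existence problem in the negative: for every shell, the loads admitting a minimizer form a set of first category. If $1/q+1/r\le 1/2$, a clamped shell under small loads has a unique global minimizer, which is a classical solution of the equilibrium equations.

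**Key Words** Nonlinear elasticity, Koiter shell, relaxation, creases, Euler-Lagrange equation

**Mathematics Subject Classification** 74K25, 74B20, 49J45

## 1. Introduction

This paper concerns the existence of energy minimizers for classical nonlinear plate and shell models. By these we mean elastic surfaces whose stored energy depends on the deformation gradient $\mathbf F$ and the second fundamental form $\mathbf K$, but on no other part of the second gradient. The best-known example is due to Koiter [18]:

$$\Psi=\mathbb A[\mathbf C-\mathbf C_o]+\mathbb B[\mathbf K-\mathbf K_o]. \tag{1.1}$$

Here $\mathbf C=\mathbf F^T\mathbf F$, the subscript $o$ refers to the undeformed shell, and $\mathbb A,\mathbb B$ are positive-definite quadratic forms depending continuously on position. To our knowledge, it has remained open whether the resulting potential energy attains its infimum, cf. [6], [8]. The available existence theorems concern modified energies, e.g., [3], [8], [13], [14], [21].

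The same question arises for highly stretched rubber sheets. The wrinkling study [20] uses the Mooney-Rivlin membrane energy

$$W_m=\alpha\left(|\mathbf F|^2+J^{-2}-3\right)+\beta\left(J^2+|\mathbf F|^2J^{-2}-3\right),\qquad J=(\det\mathbf C)^{1/2}, \tag{1.2}$$

with $\alpha>0$ and $\beta\ge0$. Healey [16] obtained weak solutions for surface energies that control the full second gradient and blow up fast enough as $J\searrow0$. He pointed out that his method does not reach energies depending on $\mathbf F$ and $\mathbf K$ alone. His later existence theorem [17] relies on the von Kármán approximation of $\mathbf K$ and $J$.

We show that the answer depends on the behavior of the membrane energy under severe compression. To see why, compress a strip of width $\varepsilon$ by a factor $a$ and turn the normal through a fixed angle across it. Then $|\mathbf K|\sim a/\varepsilon$, and (1.1) assigns the strip an energy of order $\varepsilon+a^2/\varepsilon$. This tends to zero with $a=\varepsilon$, so creases cost nothing. A term $J^{-q}$ with $q\ge2$ rules out this particular crease. However, the sheet can first be pleated, so that it is strongly stretched along the crease. For growth like $|\mathbf F|^r+J^{-q}+|\mathbf K|^2$, we prove that bending stiffness is lost exactly when $1/q+1/r>1/2$. In particular, it is lost for (1.1). When (1.2) is combined with quadratic bending, it is lost if $\beta=0$ and retained if $\beta>0$.

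The paper is organized as follows. Section 2 contains the formulation and hypotheses. In Section 3 we treat slow blow-up, compute the relaxed energy (Theorem 3.5), and deduce nonexistence (Theorem 3.6). The new step is the removal of the bending energy. It uses staircase laminates as in [9] and corrugations from convex integration [15]. Relaxation of the remaining membrane energy follows known lines [4], [5], [19], [23].

In Section 4 we treat fast blow-up and obtain classical global minimizers for small loads (Theorem 4.3). The strategy of proving that an implicit-function solution is a global minimizer is due to Zhang [24]. Our rigidity estimate uses [11] and the thickening argument of [7]. Section 5 contains some final remarks.

## 2. Problem Formulation

Let $\Omega\subset\mathbb R^2\cong\mathbb R^2\times\{0\}$ be a bounded Lipschitz domain. Let $\Gamma\subset\partial\Omega$ be either the whole boundary or a finite union of closed arcs of positive length. We write $L=L(\mathbb R^2,\mathbb R^3)$ and $L^+=\{\mathbf F\in L:J>0\}$, and $Sym$ denotes the symmetric 2-tensors. For a deformation $\mathbf f:\Omega\to\mathbb R^3$ we set

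$$\mathbf F=\nabla\mathbf f,\qquad \mathbf n=(\mathbf f_{,1}\times\mathbf f_{,2})/J,\qquad \mathbf K=-\mathbf F^T\nabla\mathbf n,$$

adding a subscript when the deformation must be named. Thus $\nabla\mathbf n=-\mathbf F\mathbf C^{-1}\mathbf K$, and $\mathbf K=\mathbf n\cdot\nabla^2\mathbf f$ for smooth $\mathbf f$.

An *immersion* is a map in $C^\infty(\bar\Omega,\mathbb R^3)$ with $J>0$ on $\bar\Omega$. For an orientation-preserving diffeomorphism $\boldsymbol\phi$ of $\bar\Omega$ we have

$$\mathbf K_{\mathbf f\circ\boldsymbol\phi}=\nabla\boldsymbol\phi^T(\mathbf K_{\mathbf f}\circ\boldsymbol\phi)\nabla\boldsymbol\phi, \tag{2.1}$$

in which no second derivatives of $\boldsymbol\phi$ appear. The letters $c,C$ denote positive constants that may change from line to line.

Fix an immersion $\mathbf f_o$, with associated fields $\mathbf F_o,\mathbf C_o,\mathbf n_o,\mathbf K_o$, and fix $r\ge2$. Define

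$$\mathcal W=\{\mathbf f\in W^{1,r}(\Omega,\mathbb R^3):\mathbf f=\mathbf f_o\text{ on }\Gamma\},$$
$$\mathcal A=\{\mathbf f\in\mathcal W: J>0\text{ a.e.},\ \mathbf n\in W^{1,1}(\Omega,\mathbb R^3),\ \mathbf n=\mathbf n_o\text{ on }\Gamma\}.$$

Let $\mathcal A_\infty$ be the set of immersions that coincide with $\mathbf f_o$ near $\Gamma$. The customary admissible classes lie between $\mathcal A_\infty$ and $\mathcal A$. Examples are clamped $W^{2,p}$ maps with $p>2$ and $J>0$ on $\bar\Omega$, and clamped maps with $\mathbf n\in W^{1,2}$. The following product rule lets us work in the largest class.

**Lemma 2.1.** Suppose that $\mathbf P\in L^1(\Omega,L)$, $\operatorname{div}\mathbf P\in L^1$, $\mathbf n\in W^{1,1}$ and $\mathbf P^T\mathbf n=\mathbf 0$ a.e. Then $\mathbf n\cdot\operatorname{div}\mathbf P+\mathbf P\cdot\nabla\mathbf n=0$ a.e.

**Proof.** Let $\mathbf x_0$ be a Lebesgue point of $\mathbf P$, $\operatorname{div}\mathbf P$ and $\nabla\mathbf n$ at which $\mathbf n$ is differentiable in the $L^1$ sense. Let $\boldsymbol\pi$ be the affine approximation of $\mathbf n$ there. By Fubini's theorem, there are disks $D$ centered at $\mathbf x_0$, with radii $\rho\to0$, for which the divergence theorem holds, $\mathbf P^T\mathbf n=\mathbf 0$ a.e. on $\partial D$, and

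$$\int_{\partial D}|\mathbf P|\,ds=O(\rho),\qquad\int_{\partial D}\left(|\nabla(\mathbf n-\boldsymbol\pi)|+\rho^{-1}|\mathbf n-\boldsymbol\pi|\right)ds=o(\rho).$$

Hence $\sup_{\partial D}|\mathbf n-\boldsymbol\pi|=o(\rho)$. With $\boldsymbol\nu$ the outward normal, we obtain

$$\int_D(\boldsymbol\pi\cdot\operatorname{div}\mathbf P+\mathbf P\cdot\nabla\boldsymbol\pi)\,dx=\int_{\partial D}(\boldsymbol\pi-\mathbf n)\cdot\mathbf P\boldsymbol\nu\,ds=o(\rho^2).$$

Divide by $|D|$ and let $\rho\to0$. □

The choice $\mathbf P=\mathbf f_{,2}\otimes\mathbf e_1-\mathbf f_{,1}\otimes\mathbf e_2$ shows that $\mathbf K$ is symmetric for every $\mathbf f\in\mathcal A$.

We always assume the following of the stored energy $\Psi:\bar\Omega\times L^+\times Sym\to[0,\infty)$.

**H1)** $\Psi=W(\mathbf x,\mathbf F)+B(\mathbf x,\mathbf F,\mathbf K)$, where $W$ and $B$ are continuous, nonnegative, and depend on $\mathbf F$ only through $\mathbf C$. The bending energy $B$ vanishes if and only if $\mathbf K=\mathbf K_o(\mathbf x)$. The membrane energy $W$ is $C^1$ in $\mathbf F\in L^+$, extends continuously to a map $\bar\Omega\times L\to[0,\infty]$, and satisfies $W\ge c|\mathbf F|^r-C$.

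In addition we assume one of two alternatives. Write $X=(\mathbf C,\mathbf K)$.

**H2)** (Slow blow-up) For some $q>0$ with $1/q+1/r>1/2$,

$$\Psi\le C\left(1+|\mathbf F|^r+J^{-q}+|\mathbf K|^2\right).$$

**H3)** (Fast blow-up) There is a smooth, positive-semidefinite field $\mathbf S_o:\bar\Omega\to Sym$ with $\operatorname{div}(\mathbf F_o\mathbf S_o)=\mathbf 0$ such that

$$\tilde\Psi:=\Psi(\mathbf x,X)-\Psi(\mathbf x,X_o)-\tfrac12\mathbf S_o\cdot(\mathbf C-\mathbf C_o)$$

is smooth near the set $\{(\mathbf x,X_o(\mathbf x))\}$ and satisfies

$$\tilde\Psi\ge c\min\{1,|X-X_o|^2\},\qquad\tilde\Psi\ge c\left(|\mathbf F|^2+|\mathbf F|^2J^{-2}+|\mathbf K|^2\right)-C.$$

The field $\mathbf S_o$ is a pre-tension. For a stress-free configuration $\mathbf f_o$, we take $\mathbf S_o=\mathbf 0$.

Given a dead load $\mathbf b\in C(\bar\Omega,\mathbb R^3)$ and a load parameter $\lambda$, the potential energy is

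$$E[\mathbf f]=\int_\Omega\left[\Psi(\mathbf x,\mathbf F,\mathbf K)-\lambda\mathbf b\cdot\mathbf f\right]dx.$$

**Remark 2.2.** Koiter's energy satisfies (H1) and (H2) with $r=4$, $q=1$. Consider next $\Psi=W_m+\kappa|\mathbf K|^2$, with $\kappa>0$ and $\mathbf f_o(\mathbf x)=\mathbf x$. If $\beta=0$, then (H2) holds with $r=q=2$. If $\beta>0$, then (H3) holds with $\mathbf S_o=\mathbf 0$, since both brackets in (1.2) are nonnegative and the first has a positive-definite Hessian in $\mathbf C$.

## 3. Relaxation and Nonexistence

In this section we assume (H1) and (H2), and we take $\lambda=1$.

Let $\Phi:\bar\Omega\times L^+\times Sym\to[0,\infty)$ be upper semicontinuous. For an immersion $\mathbf f$ and an open set $U\subset\Omega$, put

$$I_\Phi[\mathbf f;U]=\int_U\Phi(\mathbf x,\nabla\mathbf f,\mathbf K_{\mathbf f})\,dx.$$

An *$\varepsilon$-modification* of $\mathbf f$ in $U$ is an immersion $\mathbf g$ such that $\mathbf g-\mathbf f$ has compact support in $U$ and $|\mathbf g-\mathbf f|<\varepsilon$. We call $\Phi$ *attainable* if, for all $\mathbf f$, $U$ and $\varepsilon>0$, some $\varepsilon$-modification satisfies $I_\Psi[\mathbf g;U]<I_\Phi[\mathbf f;U]+\varepsilon$.

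The integrands are bounded along any fixed immersion. Hence it suffices to check this property on squares $U\Subset\Omega$ of a fixed orientation. For the same reason, the minimum of two attainable functions is attainable: modify $\mathbf f$ separately in two disjoint open sets that approximate, in measure, the sets where each function is the smaller. Decreasing limits of attainable functions are attainable by monotone convergence.

By Lindelöf's theorem, the infimum of all attainable functions equals the infimum of countably many of them. Thus there is a *smallest attainable function* $R$, and $0\le R\le\Psi$. Performing two modifications in succession gives the following principle.

**(P)** If, for all $\mathbf f$, all squares $U$ as above and all $\varepsilon>0$, some $\varepsilon$-modification satisfies $I_R[\mathbf g;U]<I_\Phi[\mathbf f;U]+\varepsilon$, then $R\le\Phi$.

On compact sets, $R$ is a decreasing limit of continuous functions. Limit passages that are valid for continuous integrands therefore give upper bounds for $I_R$.

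**Lemma 3.1.** Let $\boldsymbol\xi\in\mathbb R^2$ be a unit vector, $|t|<1$, $\mu\in\mathbb R$, and $\mathbf A_\pm=\mathbf I\pm t\,\boldsymbol\xi\otimes\boldsymbol\xi$. Then

$$R(\mathbf x,\mathbf F,\mathbf K)\le\frac12\sum_\pm R\big(\mathbf x,\mathbf F\mathbf A_\pm,\ \mathbf A_\pm\mathbf K\mathbf A_\pm\pm\mu(1\pm t)\boldsymbol\xi\otimes\boldsymbol\xi\big).$$

**Proof.** Choose coordinates with $\boldsymbol\xi=\mathbf e_1$. Let $(a,m)$ be a mollification of the 1-periodic function equal to $(1+t,\mu)$ on $(0,\frac12)$ and to $(1-t,-\mu)$ on $(\frac12,1)$. Put $\phi(\tau)=\int_0^\tau a$, so that $\phi(\tau)-\tau$ is periodic. Since $m$ has mean zero, there is a smooth 1-periodic function $\omega$ with $\omega''\circ\phi=m/a$.

Given $\mathbf f$, $U$ and $\chi\in C_c^\infty(U,[0,1])$, define

$$\boldsymbol\phi_k(\mathbf x)=\mathbf x+k^{-1}\chi(\mathbf x)\left[\phi(kx_1)-kx_1\right]\mathbf e_1,\qquad\mathbf g_k=\left[\mathbf f+k^{-2}\chi\,\omega(kx_1)\mathbf n\right]\circ\boldsymbol\phi_k.$$

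We have $\nabla\boldsymbol\phi_k=\operatorname{diag}(1+\chi(a-1),1)+O(1/k)$, where $a,m$ are evaluated at $kx_1$. For large $k$, therefore, $\boldsymbol\phi_k$ is a diffeomorphism and $\mathbf g_k$ is an $\varepsilon$-modification of $\mathbf f$. Where $\chi=1$, formula (2.1) gives, with $\mathbf A=\operatorname{diag}(a,1)$,

$$\nabla\mathbf g_k=\mathbf F\mathbf A+O(1/k),\qquad\mathbf K_{\mathbf g_k}=\mathbf A\mathbf K\mathbf A+am\,\mathbf e_1\otimes\mathbf e_1+O(1/k).$$

For large $k$, the values of $(\nabla\mathbf g_k,\mathbf K_{\mathbf g_k})$ on all of $U$ lie in a compact subset of $L^+\times Sym$ that is independent of $\chi$ and of the mollification. Let $k\to\infty$, and then let $|U\setminus\{\chi=1\}|$ and the mollification radius tend to zero. The result follows from (P). □

Define $s\in(0,2)$ by $1/s=1/2+1/q$. The condition in (H2) then reads

$$1/s+1/r>1. \tag{3.1}$$

**Lemma 3.2.** $R\le C\left(1+|\mathbf F|^r+J^{-q}+(|\mathbf K|/J)^s\right)$.

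**Proof.** Fix $\mathbf x,\mathbf F$, and an orthonormal basis in which $\mathbf K$ is diagonal. By Lemma 3.1, the function

$$\varphi(a_1,m_1;a_2,m_2)=R\big(\mathbf x,\mathbf F\operatorname{diag}(a_1,a_2),\operatorname{diag}(a_1m_1,a_2m_2)\big)$$

is midpoint convex in each pair $(a_i,m_i)\in(0,\infty)\times\mathbb R$. Put $\psi(m)=\varphi(1,m_1;1,m_2)$ and $D=1+|\mathbf F|^r+J^{-q}$.

For $0<a\le1$, the pair $(1,m_i)$ is the midpoint of $(a,2m_i)$ and $(2-a,0)$. Splitting one pair, or both, and using $R\le\Psi$, we find

$$\psi(m_1,0)\le C\left(D+(aJ)^{-q}+a^2m_1^2\right),\qquad\psi(m)\le C\left(D+(a^2J)^{-q}+a^2|m|^2\right).$$

In the first inequality take $a^{q+2}=\min\{1,J^{-q}m_1^{-2}\}$. This gives $\psi(m_1,0)\le C(D+(|m_1|/J)^s)$, and the analogous bound holds for $\psi(0,m_2)$. The second inequality shows that $\psi(m)=o(|m|^2)$ as $|m|\to\infty$.

Separate midpoint convexity also yields

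$$4\psi(m)\le\psi(2m)+\psi(2m_1,0)+\psi(0,2m_2)+\psi(0).$$

By iteration,

$$\psi(m)\le4^{-k}\psi(2^km)+C\sum_{j=1}^k4^{-j}\left(D+(2^j|m|/J)^s\right).$$

As $k\to\infty$, the first term vanishes, and the series converges because $s<2$. □

We now remove the bending energy altogether. We shall use the following inequality for orthonormal vectors $\mathbf E_1,\mathbf E_2$, obtained by projecting onto the bisector:

$$|a\mathbf E_1+b(\cos\theta\,\mathbf E_1+\sin\theta\,\mathbf E_2)|\ge(a+b)/4\qquad\text{for }a,b\ge0,\ |\theta|\le5\pi/6. \tag{3.2}$$

**Proposition 3.3.** The membrane energy $W$ is attainable.

**Proof.** We show that $R(\mathbf x,\mathbf F,\mathbf K)\le R(\mathbf x,\mathbf F,\mathbf K+\mu\boldsymbol\xi\otimes\boldsymbol\xi)$ for every $\mu\in\mathbb R$ and every unit vector $\boldsymbol\xi$. It follows that $R$ is independent of $\mathbf K$, whence $R\le\Psi(\mathbf x,\mathbf F,\mathbf K_o)=W$. Take $\boldsymbol\xi=\mathbf e_1$, and let $\mathbf f$, $\varepsilon$ and a square $U$ with sides parallel to the axes be given.

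*Step 1: Creases.* Let $\omega$ be the 1-periodic function equal to $\tau(\tau-1)/2$ on $[0,1]$. For $\chi\in C_c^\infty(U,[0,1])$, set

$$w=\mu k^{-2}\chi\,\omega(kx_1),\qquad\tilde{\mathbf f}=\mathbf f+w\mathbf n.$$

Away from the lines $kx_1\in\mathbb Z$, we have $\nabla\tilde{\mathbf f}=\mathbf F+O(1/k)$ and $\mathbf K_{\tilde{\mathbf f}}=\mathbf K+\mu\chi\,\mathbf e_1\otimes\mathbf e_1+O(1/k)$. We fix $\chi$, and then a large $k$, so that $|\tilde{\mathbf f}-\mathbf f|<\varepsilon/2$ and

$$I_R[\tilde{\mathbf f};U]<\int_UR(\mathbf x,\mathbf F,\mathbf K+\mu\,\mathbf e_1\otimes\mathbf e_1)\,dx+\varepsilon/2.$$

The map $\tilde{\mathbf f}$ has finitely many creases. By (P), it suffices to remove each one by a uniformly small change in a thin strip, with $I_R$ arbitrarily small on that strip. Consider one crease, and translate so that it lies in $x_1=0$. For large $M$, put

$$\delta=M^{-r/s},\qquad\ell=\delta/M,\qquad\eta=M^{-s/(2-s)}.$$

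Constants below are independent of $M$. Choose compact intervals $T\subset T'\subset T''$ inside the $x_2$-range of $U$, each in the interior of the next, with $\operatorname{supp}\chi\subset\mathbb R\times T$.

Let $\zeta\in C_c^\infty((-\frac14,\frac14),[0,1])$ equal one near zero. For $|y_1|,|y_3|\le C\delta$ and $\mathbf y'=(y_1,y_2)\in U$, define

$$\boldsymbol\Theta(\mathbf y)=\mathbf f(\mathbf y')+\left[y_3+(1-\zeta(y_1/\delta))w(\mathbf y')\right]\mathbf n(\mathbf y').$$

Since $|w|\le C|y_1|$, this is a smooth local diffeomorphism, with $\nabla\boldsymbol\Theta$ and its inverse bounded. Moreover, $|\nabla^2\boldsymbol\Theta|\le C/\delta$ on $\Sigma=\{|y_1|\le\delta/4,\ y_2\in T\}$, and $|\nabla^2\boldsymbol\Theta|\le C$ elsewhere.

*Step 2: A pleated plane.* Choose a smooth odd function $\theta$, supported in $[-\frac12,\frac12]$, with $\max|\theta|=5\pi/6$. Choose a smooth even function $\rho$ that is positive on $(-2,2)$ and zero elsewhere. By giving $\rho$ enough weight where $\cos\theta<0$, we arrange that $\int\rho\cos\theta=0$. The curve

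$$\boldsymbol\gamma(\tau)=\int_{-2}^\tau\rho\,(\cos\theta\,\mathbf e_2+\sin\theta\,\mathbf e_3)$$

then vanishes for $|\tau|\ge2$, and its third component vanishes for $|\tau|\ge\frac12$.

Let $a_0:\mathbb R\to[0,1]$ be smooth, equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$. With $\mathbf z=\mathbf x/\ell$, set

$$a(z_1)=a_0\big((1-z_1^2)/\eta\big),\qquad\sigma(z_1)=\left[\eta^2+(1-z_1^2)^2\right]^{1/2}.$$

Let $h$ be a smooth odd function such that

- $h(\tau)=(M-1)\tau$ for $|\tau|\le\ell$, and $h(\tau)=0$ for $|\tau|\ge5\delta$;
- $-\frac12\le h'\le M$ everywhere, and $h'(\tau)\le0$ for $|\tau|\ge2\ell$.

Finally, let $\chi_1(x_2)\in[0,1]$ be a smooth cutoff, equal to one on $T''$ and compactly supported in the $x_2$-range of $U$. Define

$$\mathbf V(\mathbf x)=\left[x_1+\chi_1(x_2)h(x_1)\right]\mathbf e_1+x_2\mathbf e_2+\delta\,a\,\sigma\sum_{j:\,2j\ell\in T'}\boldsymbol\gamma\left(\frac{z_2-2j}{\sigma}\right).$$

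For $|z_1|\le1$ we have $\sigma\le\sqrt2$, so at most three summands are nonzero at any point. Thus $|\mathbf V-\mathbf x|\le C\delta$. Also, $\mathbf V=\mathbf x$ for $|x_1|\ge5\delta$ and near $\partial U$.

Outside $Z=[-\ell,\ell]\times T''$ the last term vanishes. There $\mathbf V$ is planar, $J_{\mathbf V}=1+\chi_1h'\ge\frac12$, and $|\nabla\mathbf V|\le CJ_{\mathbf V}$.

In $Z$ we have $\mathbf V_{,1}\cdot\mathbf e_1=M$ and $\mathbf V_{,2}=\mathbf e_2+Ma\sum_j\boldsymbol\gamma'$, which is orthogonal to $\mathbf e_1$. At most one summand has $\theta\ne0$. Writing $\rho_j=\rho((z_2-2j)/\sigma)$, we obtain from (3.2)

$$J_{\mathbf V}\ge\frac M4\Big(1+Ma\sum_j\rho_j\Big),\qquad|\nabla\mathbf V|\le CM,\qquad|\nabla^2\mathbf V|\le\frac{CM}{\ell\sigma}\quad\text{in }Z. \tag{3.3}$$

The last two bounds follow from $|\sigma'|\le C$, $|\sigma''|\le C/\sigma$, $|a'|\le C/\sigma$ and $|a''|\le C/\sigma^2$ on $[-1,1]$.

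The third component of $\mathbf V$, and hence $\mathbf K_{\mathbf V}$, vanishes outside the $O(1/\ell)$ sets $\{|z_1|\le1,\ |z_2-2j|\le\sigma/2\}$. On the $j$-th set, $\rho_j\ge c$. Therefore

$$\int_U\left(\frac{|\mathbf K_{\mathbf V}|}{J_{\mathbf V}}\right)^sdx\le C\ell^{1-s}\int_{-1}^1\frac{\sigma^{1-s}\,dz_1}{(1+Ma)^s}\le C\ell^{1-s}\left(M^{-s}+\eta^{2-s}\right)\le C\ell\delta^{-s}. \tag{3.4}$$

Here we used $s<2$, and the fact that the set $\{a<1\}\cap[-1,1]$ has length at most $2\eta$, with $\eta\le\sigma\le\sqrt2\eta$ there.

*Step 3: The energy of the strip.* Replace $\tilde{\mathbf f}$ by $\mathbf g=\boldsymbol\Theta\circ\mathbf V$ for $|x_1|\le6\delta$. The two maps agree for $5\delta\le|x_1|\le6\delta$ and near $\partial U$, and they differ by $O(\delta)$. The vector $\nabla\boldsymbol\Theta^T\mathbf n_{\mathbf g}$ is a bounded multiple of $\mathbf n_{\mathbf V}$. Hence

$$J_{\mathbf g}\ge cJ_{\mathbf V}\ge c,\qquad\frac{|\mathbf K_{\mathbf g}|}{J_{\mathbf g}}\le C\frac{|\mathbf K_{\mathbf V}|}{J_{\mathbf V}}+C|\nabla^2\boldsymbol\Theta(\mathbf V)|\frac{|\nabla\mathbf V|^2}{J_{\mathbf V}}. \tag{3.5}$$

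Suppose first that $\mathbf V(\mathbf x)\in\Sigma$. Then $x_2$ lies within $C\delta$ of $T$, so $\chi_1=1$. Since $x_1+h(x_1)$ is increasing, $|z_1|\le\frac14$. It follows that $a=1$, $\sigma\ge\frac{15}{16}$ and $\sum_j\rho_j\ge c$. By (3.3), $J_{\mathbf V}\ge cM^2$, and the last term in (3.5) is at most $C/\delta$. This occurs on a set of area $O(\ell)$.

At all other points, both that term and $|\nabla\mathbf g|$ are bounded by $CM$ if $|x_1|\le2\ell$, and by $C$ otherwise. The bound $|\nabla\mathbf g|\le CM$ also holds in the first case.

Since $s<r$, Lemma 3.2 and (3.4) bound $I_R[\mathbf g]$ on the strip by

$$C\left(\ell M^r+\ell\delta^{-s}+\delta\right)=C\left(2M^{\,r-1-r/s}+\delta\right).$$

By (3.1), this tends to zero as $M\to\infty$. □

**Remark 3.4.** If $q<2$, as for Koiter's energy, no pleats are needed. Lemma 3.1 with $t=0$ shows that $R$ is convex along the lines $\mathbf K+\mu\boldsymbol\xi\otimes\boldsymbol\xi$. Lemma 3.2 with $s<1$ then forces it to be constant along them. The modifications in Lemma 3.1 take embeddings to embeddings, so in this case Proposition 3.3 also holds within the class of embeddings.

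Let $W^{qc}(\mathbf x,\cdot)$ be the supremum of the finite quasiconvex functions lying below $W(\mathbf x,\cdot)$, and set

$$\bar E[\mathbf f]=\int_\Omega\left[W^{qc}(\mathbf x,\nabla\mathbf f)-\mathbf b\cdot\mathbf f\right]dx.$$

**Theorem 3.5.** Assume (H1) and (H2). Then $\bar E$ is weakly lower semicontinuous on $\mathcal W$, and $\bar E\le E$ on $\mathcal A$. Every $\mathbf f\in\mathcal W$ is the weak limit of a sequence $\{\mathbf f_k\}\subset\mathcal A_\infty$ with $E[\mathbf f_k]\to\bar E[\mathbf f]$. In particular,

$$\inf_{\mathcal A_\infty}E=\inf_{\mathcal A}E=\min_{\mathcal W}\bar E,$$

whatever the bending energy $B$.

**Proof.** Put $\varrho(\mathbf F)=2(1+|\mathbf F|^2)^{1/2}$. By (H2), we can fix a large $\Lambda$ such that

$$W(\mathbf x,\mathbf H)\le\Lambda(1+|\mathbf F|^r)\quad\text{whenever }|\mathbf H|\le3\varrho(\mathbf F)\text{ and }J(\mathbf H)\ge\tfrac12. \tag{3.6}$$

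Let $W_\Lambda=\min\{W,\Lambda(1+|\mathbf F|^r)\}$. Add $\pm\varrho\mathbf e_1$ to the first column of $\mathbf F$. Then add $\pm\varrho\mathbf e$ to the second, where $\mathbf e$ is a unit vector orthogonal to the new first column. The four resulting tensors satisfy the conditions in (3.6). A finite quasiconvex function is convex in each column, so every such minorant of $W$ lies below $W_\Lambda$. Hence $W^{qc}$ is the quasiconvex envelope of $W_\Lambda$.

The integrand $W_\Lambda$ is continuous and has two-sided $r$-growth. The classical relaxation theorem [1], [10, Ch. 9] therefore applies. It states that $\int W^{qc}$ is weakly lower semicontinuous on $W^{1,r}$, and that each $\mathbf f$ is the weak limit of maps $\mathbf g_k\in\mathbf f+W_0^{1,r}$ with $\int W_\Lambda(\mathbf x,\nabla\mathbf g_k)\to\int W^{qc}(\mathbf x,\nabla\mathbf f)$.

By density, we may take the $\mathbf g_k$ smooth and equal to $\mathbf f_o$ near $\Gamma$. We may also assume that $J_{\mathbf g_k}>0$ a.e. Indeed, at each point the value of $J^2$ for $(1-t)\mathbf g_k+t\mathbf f_o$ is a nonzero polynomial in $t$, so almost every small $t$ will do.

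Let $\mathbf g$ be such a map, and let $\varepsilon>0$. We claim that there is $\hat{\mathbf g}\in\mathcal A_\infty$ with

$$|\hat{\mathbf g}-\mathbf g|<\varepsilon,\qquad\int_\Omega W(\mathbf x,\nabla\hat{\mathbf g})\,dx<\int_\Omega W_\Lambda(\mathbf x,\nabla\mathbf g)\,dx+\varepsilon. \tag{3.7}$$

Proposition 3.3, a diagonal argument and coercivity then complete the proof.

Let $G\subset\Omega$ be the open set where $J_{\mathbf g}>0$ and $W(\mathbf x,\nabla\mathbf g)<\Lambda(1+|\nabla\mathbf g|^r)$. Let $N$ be a closed neighborhood of $\Gamma$ of small measure, near which $\mathbf g=\mathbf f_o$. Let $Z$ be the union of $N$ and finitely many disjoint closed squares filling $G\setminus N$ up to a set of small measure.

Squares are contractible and $L^+$ is connected. Altering $\mathbf F_o$ near each square, we thus obtain a smooth field $\mathbf A:\bar\Omega\to L^+$, with columns $\mathbf A_1,\mathbf A_2$, that equals $\nabla\mathbf g$ on a neighborhood $O$ of $Z$. Let $\chi\in[0,1]$ be smooth, equal to zero near $Z$ and to one outside $O$.

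Let $j_0\approx2.405<5\pi/6$ be the first zero of the Bessel function of order zero. There are periodic functions $\gamma_1,\gamma_2$ with $\gamma_1'=\cos(j_0\sin\tau)$ and $\gamma_2'=\sin(j_0\sin\tau)$. Let $\mathbf E_1$ be the unit vector along the component of $\mathbf A_1$ orthogonal to $\mathbf A_2$, and let $\mathbf E_2$ be the unit normal to both columns. With $\varrho=\varrho(\nabla\mathbf g)$, put

$$\mathbf g'=\mathbf g+k^{-1}\chi\varrho\left[\gamma_1(kx_1)\mathbf E_1+\gamma_2(kx_1)\mathbf E_2\right].$$

Then $\mathbf g'_{,2}=\mathbf g_{,2}+O(1/k)$. Up to an error $O(1/k)$, the component of $\mathbf g'_{,1}$ orthogonal to $\mathbf A_2$ has length at least $\varrho/2$ outside $O$. By (3.2), it has length at least $c$ in $O$. Here $c$ is independent of $\chi$ and $k$, and is unaffected by shrinking $O$.

Fix a large $k$. Repeat the construction in the variable $x_2$, with a much larger frequency and with $(\mathbf A_2,\mathbf g'_{,1})$ in place of $(\mathbf A_1,\mathbf A_2)$. Call the result $\hat{\mathbf g}$. By the same estimates, the component of $\hat{\mathbf g}_{,2}$ orthogonal to $\hat{\mathbf g}_{,1}$ has length at least $\varrho/2-o(1)$ outside $O$ and at least $c$ in $O$.

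Thus $\hat{\mathbf g}$ is an immersion, equal to $\mathbf g$ near $Z$. Outside $O$, its gradient satisfies the conditions in (3.6) with $\mathbf F=\nabla\mathbf g$. On $O\setminus Z$, its membrane energy density is bounded independently of $\chi$. Taking $|N|$, $|G\setminus Z|$ and then $|O\setminus Z|$ small gives (3.7). □

For Koiter's energy, $W^{qc}$ is Pipkin's tension-field energy [23]:

$$W^{qc}(\mathbf x,\mathbf F)=\min_{\mathbf D\ge\mathbf 0}\mathbb A[\mathbf C+\mathbf D-\mathbf C_o]. \tag{3.8}$$

Indeed, the right side is convex in $\mathbf F$ and lies below $W$. Conversely, $W^{qc}$ depends only on $\mathbf C$. If $\mathbf F^T\mathbf e=\mathbf 0$ and $|\mathbf e|=1$, then $t\mapsto W^{qc}(\mathbf x,\mathbf F+t\,\mathbf e\otimes\boldsymbol\xi)$ is even and convex. Hence $W^{qc}$ does not decrease when $\boldsymbol\xi\otimes\boldsymbol\xi$ is added to $\mathbf C$.

**Theorem 3.6.** Assume (H1) and (H2), and let $\mathcal A_\infty\subset\mathcal A'\subset\mathcal A$. Any minimizer $\mathbf f$ of $E$ on $\mathcal A'$ also minimizes $\bar E$ on $\mathcal W$ and satisfies, with $\mathbf S=2W_{\mathbf C}$,

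$$\mathbf K=\mathbf K_o,\qquad W=W^{qc},\qquad\mathbf S\cdot\mathbf K_o+\mathbf b\cdot\mathbf n=0\quad\text{a.e. in }\Omega. \tag{3.9}$$

Moreover:

(a) If $\mathbf f_o(\Omega)\subset\mathbb R^2$ and $\mathbf b\cdot\mathbf e_3\not\equiv0$, then $E$ has no minimizer on $\mathcal A'$.

(b) For Koiter's energy (1.1) and any $\mathbf f_o$, the loads for which $E$ has a minimizer on $\mathcal A'$ form a set of first category in $C(\bar\Omega,\mathbb R^3)$.

**Proof.** By Theorem 3.5, $\bar E[\mathbf f]\le E[\mathbf f]=\min\bar E$. Hence $\mathbf f$ minimizes $\bar E$, and the first two relations in (3.9) hold.

Put $\mathbf P=W_{\mathbf F}(\mathbf x,\mathbf F)=\mathbf F\mathbf S$. Since $W^{qc}\le W$, with equality at $\mathbf F=\nabla\mathbf f(\mathbf x)$, we have

$$\limsup_{t\searrow0}\,t^{-1}\left[W^{qc}(\mathbf x,\mathbf F+t\mathbf H)-W^{qc}(\mathbf x,\mathbf F)\right]\le\mathbf P\cdot\mathbf H\quad\text{for all }\mathbf H\in L.$$

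A quasiconvex function with $r$-growth has local Lipschitz constant at most $C(1+|\mathbf F|)^{r-1}$, cf. [10]. Thus $\mathbf P\in L^1$. Fatou's lemma, applied to the variations $\mathbf f\pm t\boldsymbol\varphi$ with $\boldsymbol\varphi\in C_c^\infty$, gives $\operatorname{div}\mathbf P+\mathbf b=\mathbf 0$. Since $\mathbf P^T\mathbf n=\mathbf 0$ and $\mathbf P\cdot\nabla\mathbf n=-\mathbf S\cdot\mathbf K$, Lemma 2.1 yields the third relation.

In case (a), $\mathbf K=\mathbf 0$ implies $\nabla\mathbf n=\mathbf 0$. So $\mathbf n\equiv\pm\mathbf e_3$, and (3.9) forces $\mathbf b\cdot\mathbf e_3\equiv0$.

For (b), let $\mathcal B_m$ be the set of loads admitting a minimizer with $\|\nabla\mathbf n\|_{L^1}\le m$. We show that each $\mathcal B_m$ is nowhere dense. Suppose instead that its closure contains the ball of radius $2\varepsilon$ about some $\mathbf b$. Put

$$\mathbf o_k=(\sin kx_1,\ \sin2kx_1,\ \sin3kx_1).$$

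Choose $\mathbf b_k\in\mathcal B_m$ with $\mathbf b_k-\mathbf b-\varepsilon\mathbf o_k\to\mathbf 0$ uniformly, and let $\mathbf f_k$ be corresponding minimizers with $\|\nabla\mathbf n_k\|_{L^1}\le m$. They are bounded in $W^{1,4}$, and $\mathbf b_k\rightharpoonup\mathbf b$ in $L^2$. Hence $\{\mathbf f_k\}$ is a minimizing sequence for $\bar E$ with load $\mathbf b$.

The strain tensor $\mathbf C$ of $(\mathbf f_j+\mathbf f_k)/2$ is at most $(\mathbf C_j+\mathbf C_k)/2$. By (3.8) and (3.9),

$$\min\bar E\le\bar E\left[\tfrac12(\mathbf f_j+\mathbf f_k)\right]\le\tfrac12\left(\bar E[\mathbf f_j]+\bar E[\mathbf f_k]\right)-\tfrac14\int_\Omega\mathbb A[\mathbf C_j-\mathbf C_k]\,dx.$$

So $\mathbf C_k$ converges in $L^2$, and therefore so does $\mathbf b_k\cdot\mathbf n_k=-\mathbf S_k\cdot\mathbf K_o$. By compact embedding, a subsequence of $\mathbf n_k$ converges in $L^2$ to a unit field $\mathbf n$. Along it, $\mathbf o_k\cdot\mathbf n$ converges strongly in $L^2$, necessarily to its weak limit zero. But $\int_\Omega(\mathbf o_k\cdot\mathbf n)^2dx\to|\Omega|/2$, a contradiction. □

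## 4. Energy Minima and Classical Solutions

In this section we assume (H1) and (H3). We also assume that $\partial\Omega$ and $\mathbf b$ are smooth, that $\Gamma=\partial\Omega$, and that $\mathbf f_o$ is injective on $\bar\Omega$.

Write $\mathbf S=2\Psi_{\mathbf C}$ and $\mathbf M=\Psi_{\mathbf K}$. The variation of the normal in the direction $\mathbf u$ is $\dot{\mathbf n}=-\mathbf F\mathbf C^{-1}\nabla\mathbf u^T\mathbf n$. The Euler-Lagrange equations therefore read

$$\operatorname{div}\mathbf P+\lambda\mathbf b=\mathbf 0,\qquad\mathbf P=\mathbf F\mathbf S-(\nabla\mathbf n)\mathbf M-\mathbf n\otimes\mathbf C^{-1}\mathbf F^T\operatorname{div}(\mathbf F\mathbf M). \tag{4.1}$$

**Proposition 4.1.** For small $|\lambda|$, equation (4.1) has a solution $\mathbf f_*\in\mathcal A\cap C^4(\bar\Omega,\mathbb R^3)$ with $\|\mathbf f_*-\mathbf f_o\|_{C^4}\le C|\lambda|$.

**Proof.** Since $\operatorname{div}(\mathbf F_o\mathbf S_o)=\mathbf 0$, for $\mathbf f\in\mathcal A$ we have

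$$\int_\Omega\Psi\,dx=\text{const}+\int_\Omega\left[\tilde\Psi+\tfrac12\mathbf S_o\cdot(\mathbf F-\mathbf F_o)^T(\mathbf F-\mathbf F_o)\right]dx. \tag{4.2}$$

Thus $\mathbf f_o$ is a minimizer for $\lambda=0$. To avoid a loss of derivatives, we seek

$$\mathbf f=(\mathbf f_o+w\mathbf n_o)\circ(\mathrm{id}+\mathbf v)^{-1},\qquad(\mathbf v,w)\in H_0^1(\Omega,\mathbb R^2)\times H_0^2(\Omega).$$

Extend the data smoothly beyond $\bar\Omega$. By (2.1) and a change of variables, $E[\mathbf f]$ is the integral of a smooth function of $\lambda$, position, and the small quantities $\mathbf v,\nabla\mathbf v,w,\nabla w,\nabla^2w$. Its Euler-Lagrange operator is a smooth map from a neighborhood of zero in $\mathbb R\times(H^6\cap H_0^1)\times(H^7\cap H_0^2)$ into $H^4\times H^3$, and it vanishes at zero.

By (4.2) and (H3), the second variation at zero is at least $c\int(|\dot{\mathbf C}|^2+|\dot{\mathbf K}|^2)$. Here $\dot{\mathbf C},\dot{\mathbf K}$ are the linearized strains of the displacement $w\mathbf n_o-\mathbf F_o\mathbf v$. Korn's inequality on a surface [6, Thm. 2.6-4] bounds this integral below by $c(\|\mathbf v\|_{H^1}^2+\|w\|_{H^2}^2)$.

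The linearized operator is thus given by a coercive form on $H_0^1\times H_0^2$ with smooth coefficients. By the Lax-Milgram theorem and Dirichlet regularity for strongly elliptic systems of mixed order [22], it is an isomorphism between the spaces above. The implicit function theorem yields a solution of norm $O(\lambda)$. Since $H^6\subset C^4$, the corresponding map $\mathbf f_*$ satisfies the stated bound.

In tubular coordinates about $\mathbf f_o$, each variation $\mathbf f_*+t\boldsymbol\varphi$ with $\boldsymbol\varphi\in C_c^\infty$ corresponds to a compactly supported variation of $(\mathbf v,w)$. Hence $\mathbf f_*$ satisfies (4.1). □

Fields associated with $\mathbf f_*$ carry a star. Choose $\varepsilon_0>0$ so that, for $|X-X_o|\le\varepsilon_0$, the tensor $\mathbf C$ is uniformly positive-definite and $D_X^2\tilde\Psi\ge c$. For $\mathbf f\in\mathcal A$, put $\mathbf u=\mathbf f-\mathbf f_*$, $\mathbf m=\mathbf n-\mathbf n_*$, and

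$$\mathcal D=\begin{cases}|X-X_*|^2&\text{if }|X-X_o|\le\varepsilon_0,\\ 1+|\mathbf F|^2+|\mathbf F|^2J^{-2}+|\mathbf K|^2&\text{otherwise.}\end{cases}$$

Let $\Upsilon(t)=\min\{t,t^2\}$. The next estimate is where fast blow-up enters.

**Lemma 4.2.** There is a constant $C$ such that, for all small $|\lambda|$ and all $\mathbf f\in\mathcal A$,

$$\int_\Omega\left[|\nabla\mathbf u|^2+\Upsilon(|\nabla\mathbf m|)\right]dx\le C\int_\Omega\mathcal D\,dx.$$

**Proof.** Put $\epsilon^2=\int_\Omega\mathcal D\,dx$, which we may assume finite. Write $\mathbf F=\mathbf O\mathbf C^{1/2}$, so that $\nabla\mathbf n=-\mathbf O\mathbf C^{-1/2}\mathbf K$. Let $\mathbf Q(\mathbf x)\in SO(3)$ satisfy $\mathbf Q\mathbf O_*=\mathbf O$; then $\mathbf Q\mathbf n_*=\mathbf n$. We have

$$|\mathbf F-\mathbf Q\mathbf F_*|^2+\Upsilon(|\nabla\mathbf n-\mathbf Q\nabla\mathbf n_*|)\le C\mathcal D. \tag{4.3}$$

For $|X-X_o|\le\varepsilon_0$ this follows from Lipschitz continuity. Otherwise it follows from

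$$2|\nabla\mathbf n|\le|\mathbf C^{-1/2}|^2+|\mathbf K|^2=|\mathbf F|^2J^{-2}+|\mathbf K|^2.$$

We use Lipschitz truncation [11, Prop. A.1]. For $\tau>0$, it provides a map with Lipschitz constant at most $C\tau$ that differs from $\mathbf n$ on a set of measure at most $C\tau^{-1}\int_{\{|\nabla\mathbf n|>\tau\}}|\nabla\mathbf n|$. Take $\tau=2+2\max|\nabla\mathbf n_*|$, and project the resulting map onto the unit ball to obtain $\tilde{\mathbf n}$. By (4.3), $|\{\tilde{\mathbf n}\ne\mathbf n\}|\le C\epsilon^2$, and

$$\|\tilde{\mathbf n}-\mathbf n\|_{L^2}+\|\nabla\tilde{\mathbf n}-\mathbf Q\nabla\mathbf n_*\|_{L^2}\le C\epsilon.$$

On $\Omega\times(-t_0,t_0)$ define $\mathbf y=\mathbf f+t\tilde{\mathbf n}$ and $\mathbf y_*=\mathbf f_*+t\mathbf n_*$. For a fixed small $t_0$, the maps $\mathbf y_*$ are uniformly bi-Lipschitz, and $\|\nabla\mathbf y-\mathbf Q\nabla\mathbf y_*\|_{L^2}\le C\epsilon$.

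The rigidity theorem [11] bounds the $L^2$ distance of a gradient from a single rotation by a constant times its $L^2$ distance from $SO(3)$. The constant is uniform over uniformly bi-Lipschitz equivalent Lipschitz domains, cf. [12]. Applied to $\mathbf y\circ\mathbf y_*^{-1}$, it gives a constant rotation $\bar{\mathbf Q}$ with $\|\mathbf Q-\bar{\mathbf Q}\|_{L^2}\le C\epsilon$. Hence $\|\mathbf F-\bar{\mathbf Q}\mathbf F_*\|_{L^2}\le C\epsilon$.

By the Poincaré and trace inequalities, $(\mathbf I-\bar{\mathbf Q})\mathbf f_o$ is within $C\epsilon$ of a constant in $L^2(\partial\Omega)$. Since $\mathbf f_o(\partial\Omega)$ does not lie in a line, $|\bar{\mathbf Q}-\mathbf I|\le C\epsilon$. Thus $\|\mathbf Q-\mathbf I\|_{L^2}\le C\epsilon$, and the claim follows from (4.3). □

**Theorem 4.3.** Under the hypotheses of this section, for all sufficiently small $|\lambda|$, the classical solution $\mathbf f_*$ is the unique minimizer of $E$ on $\mathcal A$.

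**Proof.** Let $\mathbf f\in\mathcal A$ have finite energy, and define

$$e=\Psi(X)-\Psi(X_*)-D_X\Psi(X_*)\cdot(X-X_*).$$

This is unchanged if $\Psi$ is replaced by $\tilde\Psi$. For $|X-X_o|\le\varepsilon_0$, convexity gives $e\ge c\mathcal D$. Otherwise $\tilde\Psi(X)\ge c\mathcal D$ by (H3), while the other two terms are bounded by $C|\lambda|\mathcal D$. Hence $e\ge c\mathcal D$ everywhere, for small $|\lambda|$.

Next, we have

$$\mathbf C-\mathbf C_*=\mathbf F_*^T\nabla\mathbf u+\nabla\mathbf u^T\mathbf F_*+\nabla\mathbf u^T\nabla\mathbf u,$$
$$\mathbf K-\mathbf K_*=-\nabla\mathbf u^T\nabla\mathbf n_*-\mathbf F_*^T\nabla\mathbf m-\nabla\mathbf u^T\nabla\mathbf m. \tag{4.4}$$

Both $\mathbf u$ and $\mathbf m$ vanish on $\partial\Omega$. Integrating by parts and testing (4.1) with $\mathbf u$, we find

$$E[\mathbf f]-E[\mathbf f_*]=\int_\Omega\Big[e+\tfrac12\mathbf S_*\cdot\nabla\mathbf u^T\nabla\mathbf u-\mathbf M_*\cdot\nabla\mathbf u^T\nabla\mathbf m+\operatorname{div}(\mathbf F_*\mathbf M_*)\cdot(\mathbf m-\dot{\mathbf n})\Big]dx,$$

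where $\dot{\mathbf n}$ is evaluated at $\mathbf f_*$. Here $\mathbf S_o\ge\mathbf 0$ and $\|\mathbf S_*-\mathbf S_o\|_{C^0}+\|\mathbf M_*\|_{C^1}\le C|\lambda|$.

The normal is a bounded function of $\mathbf F$ that is smooth near $\mathbf F_*$. Therefore $|\mathbf m-\dot{\mathbf n}|\le C|\nabla\mathbf u|^2$. Moreover,

$$|\nabla\mathbf u^T\nabla\mathbf m|\le C\left(|\nabla\mathbf u|^2+\Upsilon(|\nabla\mathbf m|)+\mathcal D\right).$$

This is clear where $|\nabla\mathbf u|\le1$. Elsewhere it follows from (4.4), together with $|\mathbf K-\mathbf K_*|\le C(1+\mathcal D)$ and $|\nabla\mathbf m|\le1+\Upsilon(|\nabla\mathbf m|)$.

Lemma 4.2 now gives

$$E[\mathbf f]-E[\mathbf f_*]\ge(c-C|\lambda|)\int_\Omega\mathcal D\,dx.$$

For small $|\lambda|$, the right side is positive unless $\mathbf f=\mathbf f_*$, again by Lemma 4.2. □

Together, the two theorems determine the threshold.

**Corollary 4.4.** Let $\partial\Omega$ be smooth, $\Gamma=\partial\Omega$ and $\mathbf f_o(\mathbf x)=\mathbf x$. Let $\mathbf b$ be smooth, with $\mathbf b\cdot\mathbf e_3\not\equiv0$. Suppose that $\Psi$ satisfies (H1), vanishes at $X_o$, is smooth near $X_o$, and obeys $\Psi\ge c\min\{1,|X-X_o|^2\}$. Suppose also that, for some $q>0$,

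$$c\left(|\mathbf F|^r+J^{-q}+|\mathbf K|^2\right)-C\le\Psi\le C\left(1+|\mathbf F|^r+J^{-q}+|\mathbf K|^2\right).$$

If $1/q+1/r>1/2$, then $E$ has no minimizer on $\mathcal A$ for any $\lambda\ne0$. If $1/q+1/r\le1/2$, then for all small $|\lambda|$ it has exactly one, and that minimizer is a classical solution of (4.1).

**Proof.** The first assertion is Theorem 3.6(a). In the second case, Young's inequality gives $|\mathbf F|^2J^{-2}\le1+|\mathbf F|^r+J^{-q}$. Hence (H3) holds with $\mathbf S_o=\mathbf 0$, and Theorem 4.3 applies. □

## 5. Concluding Remarks

The condition for existence in Corollary 4.4 can be written as $r>2$ and $q\ge2r/(r-2)$. This has the same form as the condition $q\ge2p/(p-2)$ in [16], with the growth exponent of the first gradient in place of that of the second. There the condition keeps $J$ away from zero; here it keeps $\nabla\mathbf n$ bounded in $L^1$. For the energy (1.2) with quadratic bending, the term $\beta|\mathbf F|^2J^{-2}$ is exactly what is needed.

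Theorem 4.3 also applies to highly stretched sheets. Let $\mathbf f_o$ be affine, with $\mathbf C_o\det\mathbf C_o>\mathbf I$, and let $\Psi=W_m+\kappa|\mathbf K|^2$. For small $\beta/\alpha$, the stress $\mathbf S_o=2(W_m)_{\mathbf C}(\mathbf C_o)$ is positive-definite, and

$$\tilde\Psi=\alpha e_1+\beta e_2+\beta\det(\mathbf C-\mathbf C_o)+\kappa|\mathbf K|^2.$$

Here $e_1,e_2$ are the first-order Taylor remainders at $\mathbf C_o$ of the convex functions $1/\det\mathbf C$ and $\operatorname{tr}\mathbf C^{-1}=|\mathbf F|^2J^{-2}$. We have

$$e_1\ge c\,\Upsilon(|\mathbf C-\mathbf C_o|),\qquad e_2\ge\max\{0,\operatorname{tr}\mathbf C^{-1}-C\},\qquad\det(\mathbf C-\mathbf C_o)\ge-C\,\Upsilon(|\mathbf C-\mathbf C_o|).$$

Thus (H3) holds whenever $\beta/\alpha$ is positive and sufficiently small, depending on $\mathbf C_o$.

Theorem 3.6 does not exclude smooth equilibria of Koiter's model, nor their stability under perturbations with small strain. By Proposition 3.3, however, no immersion with $\mathbf K\not\equiv\mathbf K_o$ is even a local minimizer in the uniform norm.

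The proof of Theorem 3.5 uses only that $\min_{\mathbf K}B=0$, so the natural curvature need not be compatible with $\mathbf C_o$. For such a shell without load, the infimum of (1.1) is still zero. By contrast, when bending is measured through the shape operator as in [2], zero infimum forces compatibility. The two bending measures are compared in [2, Sec. 5], where they are noted to be interchangeable at uniformly small strain. Our results show that they are not interchangeable in the minimization problem.

Finally, the nonexistence results allow loads of any size and partly free edges, whereas Theorem 4.3 requires small loads and a smooth clamped boundary. Existence under fast blow-up for large loads, or with free edges as in the wrinkling problem of [20], remains open.
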